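\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Prescribed ramification and holonomy]{Prescribed ramification and
holonomy on a fixed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

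\begin{abstract}
Let $C$ be any compact Riemann surface of genus $g\ge 1$, let $\rho$ be any
representation of its fundamental group in $\PGL_2(\CC)$, and let
$m_1,\dots,m_k$ be positive integers with $k\ge 25g$. We determine exactly
when $C$ carries a branched projective structure with holonomy $\rho$ and
branch points of these orders. There is a parity condition and, for trivial
$\rho$, a degree inequality. The complex structure imposes no condition.

In particular, every Hurwitz space of pure-cycle covers of the line with at
least $25g$ branch points maps onto the moduli space of curves of genus $g$,
whatever the lengths of the cycles. When the lengths are odd, it maps onto
the moduli space of spin curves. The bound on $k$ is optimal up to a constant
factor.
\end{abstract}

\maketitle

The holonomy representations of complex projective structures on a closed
surface were determined by Gallo, Kapovich and Marden \cite{GKM}. Le Fils
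\cite{LeFils} determined those which occur with branch points of prescribed
orders. In these theorems one does not get to choose the underlying complex
structure. If a Riemann surface is given in advance, every representation is
still the holonomy of some branched structure on it, since any non-horizontal
section of the associated flat $\PP^1$-bundle defines one. But then one does
not get to choose the orders of the branch points.

The problem of prescribing the Riemann surface and the branching together has
been studied mostly for trivial holonomy, that is, for meromorphic functions,
and mostly for ramification indices equal to three. Fried, Klassen and
Kopeliovich \cite{FKK} found triply ramified functions on the general curve of
genus one, and Magaard and V\"olklein \cite{MV} found them on the general
curve of genus at least three. The question whether every curve has such a
function is taken up by Schr\"oer \cite{Schroeer}. Artebani and Pirola
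\cite{AP} showed that every curve has functions whose ramification indices are
all odd.

Here we prescribe the complex structure, the holonomy and the list of orders
simultaneously, and we solve the resulting existence problem as soon as there
are at least $25g$ branch points (Theorem~\ref{main}). The orders are
arbitrary, and the bound does not depend on them. One may also fix the
positions of $n$ of the branch points if there are at least $25g+3n$ in all.
No bound below $3g$ is possible for $g\ge2$. We do not decide what happens
between $3g$ and $25g$.

The first section contains the definitions and the statements. In the second
section we attach to each representation a projective variety of pencils, on
which Schubert calculus lets us impose all but $4g$ of the ramification at
given points. This follows the treatment of linear series by Eisenbud and
Harris \cite{EH1,EH2}.

In the third section we absorb the remaining ramification, using a fixed point
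of a correspondence on a projective space. The result is a weak solution, in
which some branch points have collided and base points may have appeared.

In the fourth section we separate the collided points by surgery. This disturbs
the complex structure, and we restore it with the Schiffer variations produced
by splitting further points that were kept in reserve. The surgeries are of a
familiar kind: compare the rational tails of \cite{EH2}, the breaking up of
zeros in \cite{KZ}, and the bubbling and moving of branch points in
\cite{GKM,CDF}. The effect of moving branch points on the complex structure is
studied by Francaviglia and Ruffoni \cite{FR}. The use of many local
modifications to overcome a finite-dimensional obstruction is well known from
the smoothing of combs, as in \cite{GHS}.

The fifth section draws consequences for Hurwitz spaces and for spherical
metrics.

\section{Developing maps and their ramification}

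Throughout, $C$ is a compact connected Riemann surface of genus $g\ge1$, with
canonical bundle $K$. Its universal covering is $\tC\to C$, with deck group
$\pi$. Projective spaces and bundles parametrize lines.

\subsection{Developing maps}\label{dev}
Let $\rho:\pi\to\PGL_2(\CC)$ be a homomorphism. A \emph{developing map with
holonomy $\rho$} is a non-constant holomorphic map $f:\tC\to\PP^1$ such that
$f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\pi$. Equivalently, it is
a non-horizontal holomorphic section of the flat bundle
$P_\rho=(\tC\times\PP^1)/\pi$. A branched projective structure on $C$ is a
developing map, taken up to composition with M\"obius transformations.

For $x\in C$, let $\mu_x(f)+1$ be the local degree of $f$ at a point over $x$.
We call $\mu_x(f)$ the \emph{order} of $f$ at $x$, and we put
$$R(f)=\sum_{x\in C}\mu_x(f)\,x .$$

Let $\sw(\rho)\in\ZZ/2$ be $0$ if $\rho$ lifts to $\SL_2(\CC)$, and $1$
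otherwise. We can write $P_\rho=\PP(E)$ for a vector bundle $E$ of rank two.
The bundle $E$ is unique up to tensoring with a line bundle, and
$\deg E\equiv\sw(\rho)\bmod 2$.

A developing map $f$ gives a line subbundle of $E$, which we may assume to be
trivial. The derivative of $f$ is then a section of $K\otimes\det E$ with
divisor $R(f)$. Hence
$$\deg R(f)\equiv\sw(\rho) \bmod 2.$$
If $\rho$ is trivial, then $f$ is a meromorphic function on $C$ of degree
$\frac12\deg R(f)+1-g$, and no local degree can exceed this number.

\subsection{The existence theorem}
When there are enough branch points, these two restrictions are the only ones.

\begin{theorem}\label{main}
Let $p_1,\dots,p_n$ be distinct points of $C$, where $n\ge0$. Let
$\rho:\pi\to\PGL_2(\CC)$ be any homomorphism. Let $m_1,\dots,m_k$ be positive
integers with sum $M$, and assume that
$$k\ge 25g+3n .$$
There exist a developing map $f$ with holonomy $\rho$ and distinct points
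$x_1,\dots,x_k$ of $C$ such that
$$R(f)=\sum_{i=1}^k m_ix_i,\qquad x_i=p_i\ \text{ for } i\le n,$$
if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] $M\equiv\sw(\rho)\bmod 2$.
\item[(ii)] If $\rho$ is trivial, then $m_i+1\le M/2+1-g$ for all $i$.
\end{enumerate}
\end{theorem}

For meromorphic functions we prove a little more. If all the orders of
$f:C\to\PP^1$ are even, then
$$\kappa(f)=\cO_C\big(\tfrac12R(f)\big)\otimes f^*\cO(-1)$$
is a theta characteristic; see Serre \cite{Serre}.

\begin{theorem}\label{spin}
In Theorem~\ref{main}, suppose that $\rho$ is trivial and that {\rm(i)} and
{\rm(ii)} hold. Then $f$ can be chosen so that the values $f(x_i)$ are
distinct. If all the $m_i$ are even, we can require in addition that
$\kappa(f)$ be any given theta characteristic $\kappa$.
\end{theorem}

We have seen that (i) and (ii) are necessary. From now on we assume them. Put
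$$Q=H^0\big(C,K^2(p_1+\dots+p_n)\big),\qquad t=\dim Q .$$
Thus $t=3g-3+n$, except that $t=1$ when $(g,n)=(1,0)$.

\section{Families of pencils}

\subsection{Pencils and Wronskians}
By a \emph{pencil} we mean a two-dimensional space $V$ of holomorphic functions
on $\tC$ such that, for each $\gamma\in\pi$, we have $\gamma^*V=uV$ for some
nowhere vanishing holomorphic function $u$. The quotient $f=s_1/s_2$ of a basis
of $V$ is a developing map for some representation.

At a point over $x\in C$, the nonzero elements of $V$ have two orders of
vanishing. They are
$$b_x\quad\text{and}\quad b_x+\mu_x+1,$$
where $\mu_x=\mu_x(f)$. We call $B(V)=\sum b_x\,x$ the base divisor. The divisor
of the Wronskian $s_2\,ds_1-s_1\,ds_2$ descends to the divisor
\begin{equation}\label{wronskian}
W(V)=\sum_x(2b_x+\mu_x)\,x=2B(V)+R(f)
\end{equation}
on $C$.

A \emph{family of pencils} consists of a smooth projective variety $G$, a
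vector bundle $S$ of rank two on $G$, and linear injections $S_v\to\cO(\tC)$
which depend holomorphically on $v\in G$ and whose images are pencils. For
$\ell\ge0$ put
$$\Sigma_\ell=\{(v,x)\in G\times C:\ b_x+\mu_x\ge\ell
\text{ for the pencil }S_v\}.$$
This is the locus where the map from $S_v$ to the $(\ell+1)$-dimensional space
of $\ell$-jets at a point over $x$ is not injective. So it is a closed
analytic, hence algebraic, subset of $G\times C$. By (\ref{wronskian}), if
$(v,x)\in\Sigma_\ell$ then $W(S_v)\ge\ell x$.

\subsection{The family attached to a representation}\label{families}
Theorem~\ref{main} is unchanged if we conjugate $\rho$. If $\rho$ has a fixed
point on $\PP^1$, we may therefore write
$$\rho(\gamma)(w)=\chi(\gamma)w+c(\gamma),$$
and we put
$$\rho_\tau(\gamma)(w)=\chi(\gamma)w+\tau c(\gamma).$$
For $\tau\ne0$ the representation $\rho_\tau$ is conjugate to $\rho$.

Such a $\rho$ lifts to $\SL_2(\CC)$, because $H_1(C,\ZZ)$ is free and so the
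character $\chi$ has a square root. Hence $M$ is even. In this situation we
choose a line bundle $L$ of degree
$$d=M/2+1-g\ \ge\ 2g,$$
together with a trivialization of its pullback to $\tC$. We put
$N=h^0(L)=d+1-g$.

We now define a family of pencils $(G,S)$ and a line bundle $\cM$ of degree $M$
on $C$. There are four cases.

\smallskip
(a) \emph{The representation $\rho$ has no fixed point.} By (i) we can write
$P_\rho=\PP(E)$ with $\deg E=M+2-2g$. Let $G=\PP(H^0(E))$. By Riemann--Roch,
$\dim G\ge M-4g+3$.

Trivialize the pullback of $E$ to $\tC$ compatibly with the flat trivialization
of the pullback of $P_\rho$. A nonzero section of $E$ then has two components
$s_1,s_2$. They are linearly independent, since a constant equivariant map
would be a fixed point of $\rho$. They span a pencil, and $s_1/s_2$ has
holonomy $\rho$. Here $S=\cO(-1)^{\oplus2}$, and the Wronskian is a section of
$\cM=K\otimes\det E$.

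\smallskip
(b) \emph{We have $\chi\ne1$.} Let $L_\chi$ be the twist of $L$ by the flat
line bundle with multiplier $\chi$, and let
$$G=\PP(H^0(L_\chi))\times\PP(H^0(L))\simeq\PP^{N-1}\times\PP^{N-1}.$$
A point $([s_1],[s_2])$ gives a pencil. Indeed $s_1/s_2$ has holonomy $\rho_0$,
and is non-constant because $\chi\neq1$. Here $S=\cO(-1,0)\oplus\cO(0,-1)$ and
$\cM=K\otimes L_\chi\otimes L$. Thus
\begin{equation}\label{ring}
H^*(G,\ZZ)=\ZZ[H_1,H_2]/(H_1^N,H_2^N),\qquad c(S)=(1-H_1)(1-H_2).
\end{equation}

\smallskip
(c) \emph{We have $\chi=1$ and $c\ne0$.} Let $T$ be the space of pairs
$(s_1,s)$, where $s\in H^0(C,L)$ and $s_1$ is a section of the pullback of $L$
to $\tC$ satisfying $\gamma^*s_1=s_1+c(\gamma)s$. This is the space of sections
of an extension of $L$ by $L$. Since $H^1(L)=0$, the projection to $s$ gives an
exact sequence
$$0\to H^0(L)\to T\to H^0(L)\to0 .$$

On $\PP(H^0(L))$, let $\cT\subset T\otimes\cO$ be the inverse image of
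$\cO(-1)$. Its fiber at $[s_2]$ contains the line spanned by $(s_2,0)$. These
lines form a subbundle isomorphic to $\cO(-1)$. The quotient $\cV$ of $\cT$ by
this subbundle has rank $N$ and total Chern class $1$.

Let $G=\PP(\cV)$, and let $S\subset\cT$ be the inverse image of the
tautological line bundle of $G$. By the projective bundle formula, (\ref{ring})
holds again.

A fiber of $S$ has a basis $(s_2,0)$, $(s_1,\tau s_2)$ with $\tau\in\CC$. The
projection to the first component is injective on $T$, because $c\ne0$. It maps
this fiber onto a pencil, and $s_1/s_2$ has holonomy $\rho_\tau$. After
rescaling $s_1$, the holonomy is $\rho$ or $\rho_0$. Here $\cM=K\otimes L^2$.

\smallskip
(d) \emph{The representation $\rho$ is trivial.} We take $L=\cO_C(d\,x_*)$, for
a point $x_*$ that will be specified in Section~\ref{blocks}. Let
$G=\Gr(2,H^0(L))$, with $S$ the tautological subbundle. Here
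$\cM=K\otimes L^2$.

\smallskip
In cases (b) and (c) we have $\dim G=2(N-1)=M-4g+2$. In case (d) we have
$\dim G=2(N-2)=M-4g$. So in every case:
\begin{itemize}
\item $\dim G\ge M-4g$;
\item each pencil $S_v$ gives a developing map with holonomy $\rho$, or
possibly $\rho_0$ in cases (b) and (c);
\item $v\mapsto W(S_v)$ is a morphism from $G$ to the linear system $|\cM|$.
\end{itemize}

\subsection{Ramification at given points}
Let $h_\ell\in H^{2\ell}(G,\ZZ)$ be the component of degree $2\ell$ of
$c(S)^{-1}$.

\begin{lemma}\label{support}
Suppose we are given finitely many homomorphisms $S\to\cO_G^{\ell_j+1}$, and
that $\prod_jh_{\ell_j}\ne0$. Then there is a point of $G$ at which none of
them is injective.
\end{lemma}

{\bf Proof.} On the open set $U_j$ where the $j$th map is injective, its
cokernel is a vector bundle of rank $\ell_j-1$ with total Chern class
$c(S)^{-1}$. So $h_{\ell_j}$ vanishes on $U_j$, and it lifts to $H^*(G,U_j)$.
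If the $U_j$ covered $G$, the product would be zero. \qed

\begin{lemma}\label{pieri}
For the tautological subbundle on $\Gr(2,N)$ we have $\prod_jh_{\ell_j}\ne0$,
provided that $0\le\ell_j\le N-2$ for all $j$ and $\sum\ell_j\le2(N-2)$.
\end{lemma}

{\bf Proof.} The $h_\ell$ are the special Schubert classes. After adding
factors $h_1$ we may assume that $\sum\ell_j=2(N-2)$. By Pieri's rule
\cite[\S14.7]{Fulton}, the degree of the product is the number of semistandard
tableaux with two rows of length $N-2$ in which $j$ occurs $\ell_j$ times.

Write the entries in weakly increasing order along the first row and then along
the second. The columns are strictly increasing, because no entry occurs more
than $N-2$ times. So such a tableau exists. \qed

\begin{proposition}\label{fixed}
Let $(G,S)$ be the family of Section~\ref{families}. Let $y_j$ be finitely many
distinct points of $C$, and let $\ell_j\ge0$ be integers with
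$\sum\ell_j\le M-4g$. In case {\rm(d)}, assume also that $\ell_j\le M/2-2g$ if
$y_j\ne x_*$, and that $\ell_j\le d-1$ if $y_j=x_*$. Then there is a $v\in G$
with $(v,y_j)\in\Sigma_{\ell_j}$ for all $j$.
\end{proposition}

{\bf Proof.} We apply Lemma~\ref{support} to the jet maps at points over the
$y_j$.

In case (a) we have $h_\ell=(\ell+1)H^\ell$, where $H$ is the hyperplane class.
The product is nonzero because $\sum\ell_j\le\dim G$.

In cases (b) and (c) we have $h_\ell=\sum_{a=0}^{\ell}H_1^aH_2^{\ell-a}$. Every
monomial of degree $\sum\ell_j$ occurs in the product with a positive
coefficient. Since $\sum\ell_j\le2(N-1)$, the product is nonzero in
(\ref{ring}).

In case (d) we have $N-2=M/2-2g$, so Lemma~\ref{pieri} applies except for a
possible index $j$ with $y_j=x_*$. For that index, $L$ has a nonzero section
vanishing to order $d\ge\ell_j+1$ at $x_*$. Also $L$ has no base point. So the
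image of $H^0(L)$ in the space of $\ell_j$-jets has dimension $\ell'+1$, with
$0\le\ell'\le\min(\ell_j,N-2)$. We replace the space of jets by this image, and
$\ell_j$ by $\ell'$. Now Lemma~\ref{pieri} applies. \qed

\section{Weak solutions}

\subsection{Collisions and base points}
A \emph{weak solution} consists of
\begin{enumerate}
\item a developing map $f$ with holonomy $\rho$, or possibly $\rho_0$ in cases
(b) and (c),
\item an effective divisor $\sum b_x\,x$ on $C$, and
\item points $x_1,\dots,x_k$ of $C$, not necessarily distinct, with $x_i=p_i$
for $i\le n$.
\end{enumerate}
Writing $I(x)=\{i:x_i=x\}$ and $\mu_x=\mu_x(f)$, we require that for all
$x\in C$
\begin{equation}\label{weak}
\sum_{i\in I(x)}m_i=2b_x+\mu_x,\qquad\text{and}\qquad
m_i\le b_x+\mu_x\ \text{ for all } i\in I(x).
\end{equation}

We call $x$ a \emph{double point} of the weak solution if $I(x)$ has exactly
two elements, $b_x=0$, and $x$ is not one of the $p_i$.

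\begin{proposition}\label{weakexists}
There is a weak solution with $t+1$ distinct double points $y_0,\dots,y_t$ such
that no nonzero element of $Q$ vanishes at $t$ of them.

If $\rho$ is trivial, all the $m_i$ are even, and $\kappa$ is a theta
characteristic, we can arrange in addition that all the orders of $f$ are even
and that $\kappa(f)\simeq\kappa$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Blocks}\label{blocks}
Choose distinct indices $i_1,i_2$ such that $m_{i_1}\ge m_{i_2}\ge m_i$ for all
other $i$. From the indices not in $\{1,\dots,n\}\cup\{i_1,i_2\}$ we select
disjoint subsets as follows:
\begin{itemize}
\item $4g$ pairs, called blocks of type A;
\item $g$ singletons, called blocks of type B;
\item $5g+t+1$ pairs, called blocks of type C.
\end{itemize}
This uses $19g+2t+2$ indices. That number is $25g+2n-4$, or $23$ if
$(g,n)=(1,0)$. In both cases it is at most $k-n-2$, so the selection is
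possible. Each remaining index forms a singleton block of type D.

For a block $\beta$ put
$$w_\beta=\sum_{i\in\beta}m_i,\qquad
\ell_\beta=\begin{cases}w_\beta-1&\text{if $\beta$ has type A,}\\
w_\beta&\text{otherwise.}\end{cases}$$
Then
\begin{equation}\label{ell}
\sum_\beta\ell_\beta=M-4g,\qquad\text{and}\qquad
m_i\le\ell_\beta\ \text{ for all } i\in\beta .
\end{equation}
The second statement is the reason for taking the blocks of type A to be pairs.

For every block $\beta\ne\{i_1\}$ we have
\begin{equation}\label{small}
\ell_\beta\le M/2-2g .
\end{equation}
Indeed, for a pair $\{i,j\}$ we have
$$2(m_i+m_j)\le m_{i_1}+m_{i_2}+m_i+m_j\le M-(k-4),$$
and for a singleton $\{i\}$ we have $2m_i\le m_{i_1}+m_i\le M-(k-2)$. Since
$k\ge4g+4$, this gives (\ref{small}).

We shall attach a point $x_\beta\in C$ to every block. For the blocks of types
C and D we fix these points now. We take them distinct, with $x_{\{i\}}=p_i$
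for $i\le n$. We take the points of type C general, so that no nonzero element
of the $t$-dimensional space $Q$ vanishes at $t$ of them. In case (d) we put
$x_*=x_{\{i_1\}}$. The $5g$ points of types A and B will vary.

\subsection{The residual divisor}
Consider the triples
$$\big(v,\ (x_\beta)_{\beta\text{ of type A or B}},\ R\big)\ \in\
G\times C^{5g}\times\Sym^{4g}C$$
such that
\begin{equation}\label{Z}
(v,x_\beta)\in\Sigma_{\ell_\beta}\ \text{ for every block }\beta,
\qquad W(S_v)=\sum_\beta\ell_\beta x_\beta+R .
\end{equation}
They form a closed algebraic subset $Z$.

\begin{lemma}\label{onto}
The projection $Z\to C^{5g}$ is surjective.
\end{lemma}

{\bf Proof.} Suppose first that the points $x_\beta$, of all four types, are
distinct. By (\ref{ell}), (\ref{small}) and condition (ii),
Proposition~\ref{fixed} applies. It gives a $v$ with
$(v,x_\beta)\in\Sigma_{\ell_\beta}$ for all $\beta$. As the points are
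distinct, $W(S_v)\ge\sum\ell_\beta x_\beta$, and the difference has degree
$4g$. So the image of $Z$ is dense. It is closed because $Z$ is projective.
\qed

\begin{lemma}\label{fixedpoint}
There is a point of $Z$ at which $R=\sum_{\beta\text{ of type A}}x_\beta$.

If $\rho$ is trivial, all the $m_i$ are even, and $\kappa$ is a theta
characteristic, the point can be chosen so that in addition
\begin{equation}\label{half}
\cO_C\Big(\sum_\beta\tfrac12w_\beta x_\beta\Big)\simeq\kappa\otimes L .
\end{equation}
\end{lemma}

{\bf Proof.} Let $Z'\subset Z$ be the closed subset where
\begin{equation}\label{whole}
\cO_C\Big(\sum_\beta w_\beta x_\beta\Big)\simeq\cM .
\end{equation}
For the second assertion, define $Z'$ by (\ref{half}) instead. This implies
(\ref{whole}).

Fix a complete linear system $P\simeq\PP^{3g}$ of degree $4g$ on $C$. At a
point of $Z'$, write $D$ for the sum of the points of type A. By (\ref{Z}) and
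(\ref{whole}), the divisors $R$ and $D$ are linearly equivalent. So the pairs
$(D,R)$ arising from points of $Z'$ with $D\in P$ form a closed algebraic
subset
$$\Gamma\subset P\times P .$$

We claim that the first projection $\Gamma\to P$ is surjective. Given $D\in P$,
label its points by the blocks of type A. For any positive integers
$a_1,\dots,a_g$, the map
$$C^g\to\Pic^{a_1+\dots+a_g}(C),\qquad
(z_j)\mapsto\cO_C\Big(\sum a_jz_j\Big)$$
is surjective. Indeed its codifferential $\omega\mapsto(a_j\omega(z_j))_j$ is
an isomorphism at a general point, and its image is closed. So we can choose
the $g$ points of type B to satisfy (\ref{whole}), or (\ref{half}) in the
second case. Lemma~\ref{onto} now gives a point of $Z'$ over $D$, which proves
the claim.

It follows that $\Gamma$ contains an irreducible subvariety of dimension $3g$.
Its class is a nonzero combination, with non-negative coefficients, of the
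classes $[\PP^a\times\PP^{3g-a}]$. Each of these classes has intersection
number $1$ with the diagonal. Hence $\Gamma$ meets the diagonal. \qed

\subsection{Proof of Proposition \ref{weakexists}}
Take a point of $Z$ as in Lemma~\ref{fixedpoint}. Let $f$ be the developing map
of the pencil $S_v$, and let $B=\sum b_x\,x$ be its base divisor. Put
$x_i=x_\beta$ for $i\in\beta$. Then
$$2B+R(f)=W(S_v)=\sum_\beta w_\beta x_\beta=\sum_im_ix_i ,$$
which is the first half of (\ref{weak}). If $i\in\beta$ and $x=x_\beta$, then
$m_i\le\ell_\beta\le b_x+\mu_x$ by (\ref{ell}) and (\ref{Z}). This is the
second half.

The points of types C and D are distinct, and there are only $5g$ other points
$x_\beta$. So at least $t+1$ blocks $\beta$ of type C satisfy
$I(x_\beta)=\beta$. At such a point $x=x_\beta$ we have
$$2b_x+\mu_x=w_\beta=\ell_\beta\le b_x+\mu_x .$$
Hence $b_x=0$, and $x$ is a double point. Any $t+1$ of these points have the
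required property with respect to $Q$, by the choice made in
Section~\ref{blocks}.

In the situation of the last assertion, (\ref{weak}) shows that every $\mu_x$
is even. Since $f^*\cO(1)=L(-B)$, we get from (\ref{half})
$$\kappa(f)=\cO_C\big(\tfrac12W(S_v)-B\big)\otimes L^{-1}(B)\simeq\kappa .$$
\qed

\section{Surgery and Schiffer variations}

Fix a weak solution as in Proposition~\ref{weakexists}. Let $X$ be the finite
set of points $x$ with $I(x)\ne\emptyset$. By (\ref{weak}), it contains the
support of $R(f)$.

\subsection{Rational models}
The conditions (\ref{weak}) are exactly what is needed to solve the problem in
genus zero.

\begin{lemma}\label{model}
Let $x\in X$ and $\mu=\mu_x$. There is a rational function $\varphi_x$ with
$$\varphi_x(z)=z^{\mu+1}+O(z^{\mu})\qquad\text{as } z\to\infty,$$
whose critical points in $\CC$ are distinct points $a_i$ of orders $m_i$, for
$i\in I(x)$, and such that the values $\varphi_x(a_i)$ are finite and distinct.
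If $x=p_i$, we may assume that $a_i=0$.
\end{lemma}

{\bf Proof.} Put $\delta=b_x+\mu+1$, and choose distinct points $a_i\in\CC$. By
(\ref{weak}), the numbers $\mu$ and $m_i$, for $i\in I(x)$, are at most
$\delta-1$, and their sum is $2\delta-2$. Apply Lemmas~\ref{support} and
\ref{pieri} to $\Gr(2,H^0(\PP^1,\cO(\delta)))$. We get a pencil on $\PP^1$
whose base multiplicities $b'$ and orders $\mu'$ satisfy $b'+\mu'\ge m_i$ at
$a_i$, and $b'+\mu'\ge\mu$ at $\infty$.

The Wronskian of this pencil has degree $2\delta-2$ and vanishes to order
$2b'+\mu'$ at each point. So there are no base points, the orders are exactly
$m_i$ at $a_i$ and $\mu$ at $\infty$, and there is no other ramification.

Near each $a_i$ choose local coordinates on the source and the target in which
the resulting map is $z^{m_i+1}$. Add to it a small multiple of a cut-off
function equal to $1$ near $z=0$. In this way we get a branched covering of the
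sphere with the same local degrees, for which the $a_i$ and $\infty$ have
distinct images. Pull back the complex structure and uniformize. This gives a
rational function, which we normalize by M\"obius transformations of the source
and the target. \qed

\smallskip
At the double points $y_0,\dots,y_t$ we make a particular choice. Let $m,m'$ be
the two integers attached to such a point $x$, so that $\mu=m+m'\ge2$. Put
$$\varphi_x(z)=(\mu+1)\int_0^z(\zeta-m')^m(\zeta+m)^{m'}\,d\zeta .$$
This polynomial has the properties in Lemma~\ref{model}. Its two critical
values differ because the integrand has constant sign on the interval
$(-m,m')$. The integrand equals
$\zeta^\mu-\frac12mm'\mu\,\zeta^{\mu-2}+\cdots$, so
\begin{equation}\label{expansion}
\varphi_x(z)=z^{\mu+1}-(\mu+1)A_x\,z^{\mu-1}+(\text{lower terms}),
\qquad A_x=\frac{mm'\mu}{2(\mu-1)}\ne0 .
\end{equation}

\subsection{Inserting the models}
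For each $x\in X$ choose a point of $\tC$ over $x$, and identify a neighborhood
of it with a neighborhood of $x$. Choose a M\"obius coordinate $w$ on $\PP^1$
and a local coordinate $z$ centered at $x$ in which $f$ is given by
$w=z^{\mu_x+1}$. Fix $r>0$ so small that the discs $\Delta_x=\{|z|\le2r\}$ are
embedded and disjoint. Fix a smooth function $\eta(z)$ which equals $1$ near
$\{|z|\le r\}$ and has compact support in $\{|z|<2r\}$. Fix also distinct
complex numbers $\lambda_x$, for $x\in X$.

Write $q\in Q$ as $q(z)\,dz^2$ on $\Delta_{y_j}$, and define $e_j\in Q^*$ by
$$e_j(q)=-A_{y_j}\iint\frac{\partial\eta}{\partial\bar z}\,
\frac{q(z)}{z}\,dA ,$$
where $dA$ is Lebesgue measure. By the Cauchy--Pompeiu formula, $e_j(q)$ is a
nonzero constant times $q(0)$. So by Proposition~\ref{weakexists}, any $t$ of
the functionals $e_0,\dots,e_t$ form a basis of $Q^*$. Hence there is a
relation
\begin{equation}\label{relation}
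e_0+\sum_{j=1}^tc_je_j=0\qquad\text{with all } c_j\ne0 .
\end{equation}

Let $U\subset\CC^t$ be a closed ball about the origin, of radius less than
$\min|c_j|$. Choose continuous branches of $\sqrt{c_j+u_j}$ for $u\in U$. For
$u\in U$ and small $\sigma>0$ put
$$\eps_{y_0}=\sigma,\qquad
\eps_{y_j}=\sigma\sqrt{c_j+u_j}\quad(1\le j\le t),\qquad
\eps_x=\sigma^3\quad\text{for all other }x\in X .$$
None of these numbers is zero. All estimates below are uniform in $u$.

On $\Delta_x$ we replace $f$ by the map
\begin{equation}\label{surgery}
w=z^{\mu+1}+\eta(z)\Big(\eps_x^{\mu+1}\varphi_x(z/\eps_x)-z^{\mu+1}
+\sigma^{5/2}\lambda_x\Big),\qquad\mu=\mu_x .
\end{equation}
We extend this equivariantly, and we leave $f$ unchanged away from the discs.
The result is a smooth equivariant map $f':\tC\to\PP^1$.

On $\{|z|\le r\}$ the map $f'$ is meromorphic. For small $\sigma$ its critical
points there are the points $\eps_xa_i$, of orders $m_i$. In particular the
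critical point with index $i\le n$ is still $p_i$.

On the annulus $r\le|z|\le2r$, the bracket in (\ref{surgery}) is holomorphic.
By (\ref{expansion}) and Lemma~\ref{model}, it equals
\begin{equation}\label{bracket}
\begin{cases}
-(\mu+1)A_x\,\eps_x^2\,z^{\mu-1}+O(\sigma^{5/2})&\text{if }x=y_j,\\
O(\sigma^{5/2})&\text{otherwise,}
\end{cases}
\end{equation}
where the errors are measured in the $C^1$ norm.

\subsection{Restoring the holonomy}
If $f$ has holonomy $\rho$, put $F=f'$.

Otherwise $f$ has holonomy $\rho_0$. The bundles $P_{\rho_\tau}$, for
$0\le\tau\le1$, form a smooth bundle over $C\times[0,1]$ with structure group
$\PGL_2(\CC)$. The chosen lifts of the discs trivialize it over neighborhoods
of the sets $\Delta_x\times[0,1]$. Choose a principal connection which is
trivial in these trivializations. Parallel transport in the direction of $\tau$
gives smooth bundle isomorphisms
$$\Psi_\tau:P_{\rho_0}\to P_{\rho_\tau}.$$
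They depend smoothly on $\tau$, they preserve the flat structures over the
discs, and $\Psi_0$ is the identity. We regard $f'$ as a section of
$P_{\rho_0}$ and put $F=\Psi_{\sigma^3}\circ f'$.

In both cases $F:\tC\to\PP^1$ is a smooth map, equivariant for a conjugate of
$\rho$. It is given by (\ref{surgery}) on the discs. Outside the discs, on a
fundamental domain, it differs from $f$ by $O(\sigma^3)$ in the $C^1$ norm.

\subsection{Restoring the complex structure}
Over the compact set $C^\circ=C\setminus\bigcup_x\{|z|<r\}$, the map $f$ is a
local biholomorphism and $F$ is $C^1$-close to $f$. So for small $\sigma$, the
map $F$ is an orientation-preserving local diffeomorphism over $C^\circ$.

Its Beltrami coefficient $\nu=\bar\partial F/\partial F$ descends to $C$. It
extends by zero to a smooth Beltrami differential $\nu=\nu_{\sigma,u}$ on all
of $C$, which depends continuously on $u$ in the supremum norm. By
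(\ref{bracket}),
\begin{equation}\label{nu}
\nu=-A_{y_j}\,\eps_{y_j}^2\,\frac1z\,\frac{\partial\eta}{\partial\bar z}\,
\frac{d\bar z}{dz}+O(\sigma^{5/2})\qquad\text{on }\Delta_{y_j},
\end{equation}
and $\nu=O(\sigma^{5/2})$ everywhere else.

Let $C_\nu$ be the surface $C$ with the complex structure defined by $\nu$.
Then $F$ is a developing map on $C_\nu$. It has exactly $k$ critical points, of
orders $m_1,\dots,m_k$, and the first $n$ of them are $p_1,\dots,p_n$.

We use the following standard consequence of the Ahlfors--Bers theory; see
\cite{Hubbard,Nag}. The map $\Phi$ which sends $\nu$ to the class of $C_\nu$ is
holomorphic, from the open unit ball of bounded Beltrami differentials to the
Teichm\"uller space of $(C,p_1,\dots,p_n)$. The tangent space at $\Phi(0)$ is
$Q^*$, and the derivative of $\Phi$ at $0$ sends $\nu$ to the functional
$q\mapsto\iint\nu q$. So in a suitable chart with values in $Q^*$,
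$$\Phi(\nu)(q)=\iint_C\nu q+O(\|\nu\|_\infty^2).$$

\smallskip
{\bf Proof of Theorem~\ref{main}.} By (\ref{nu}) and (\ref{relation}),
$$\Phi(\nu_{\sigma,u})=\sum_{j=0}^t\eps_{y_j}^2e_j+O(\sigma^{5/2})
=\sigma^2\Big(\sum_{j=1}^tu_je_j+O(\sigma^{1/2})\Big).$$
Identify $Q^*$ with $\CC^t$ by the basis $e_1,\dots,e_t$. For small $\sigma$,
the continuous map
$$u\mapsto u-\sigma^{-2}\Phi(\nu_{\sigma,u})$$
sends $U$ into itself. By Brouwer's theorem it has a fixed point, and there
$\Phi(\nu_{\sigma,u})=\Phi(0)$.

This means that there is a biholomorphism $h:C\to C_\nu$ which fixes the $p_i$
and is homotopic to the identity. Lifting the homotopy, we get a lift
$\tilde h$ of $h$ which commutes with $\pi$. Then $F\circ\tilde h$ is a
developing map on $C$ with the required critical points, and its holonomy is
conjugate to $\rho$. After composing with a M\"obius transformation, the
holonomy is $\rho$. \qed

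\subsection{Critical values and spin structures}
It remains to follow the extra data of Theorem~\ref{spin} through the surgery.

\smallskip
{\bf Proof of Theorem~\ref{spin}.} Choose a coordinate $w_0$ on $\PP^1$ in
which the values $f(x)$, for $x\in X$, are finite. Use $w=w_0-f(x)$ in the
surgery at $x$. The critical values of $F$ are then
$$f(x)+\sigma^{5/2}\lambda_x+\eps_x^{\mu_x+1}\varphi_x(a_i),
\qquad x\in X,\ i\in I(x).$$
The last term is always $O(\sigma^3)$, since $\mu_x\ge2$ at the points $y_j$.
So for small $\sigma$, values belonging to different points $x$ are distinct.
Values belonging to the same $x$ are distinct by the choice of $\varphi_x$.

Now let all the $m_i$ be even, and start from a weak solution with
$\kappa(f)\simeq\kappa$. Theta characteristics correspond bijectively to spin
structures on the underlying oriented surface \cite{Atiyah}. Away from the
critical points, $\kappa(f)$ is the pullback under the local diffeomorphism $f$
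of the spin structure $\cO(-1)$ of the sphere. The same holds for $\kappa(F)$
on $C_\nu$.

Over $C^\circ$ the maps $f$ and $F$ are $C^1$-close, hence homotopic through
local diffeomorphisms. So the two spin structures agree on $C^\circ$. They then
agree on $C$, because $H^1(C,\ZZ/2)\to H^1(C^\circ,\ZZ/2)$ is injective.
Finally, the diffeomorphism $h$ is homotopic, hence isotopic, to the identity.
Therefore $\kappa(F\circ h)\simeq\kappa$. \qed

\section{Some consequences for Hurwitz spaces and spherical metrics}

\subsection{Pure-cycle covers}
A cover of $\PP^1$ has \emph{pure-cycle type} $(e_1,\dots,e_k)$ if it has $k$
branch values and the local monodromy at the $i$th one is a single cycle of
length $e_i$. Putting $m_i=e_i-1$ in Theorems~\ref{main} and \ref{spin}, we get
the following.

\begin{corollary}\label{hurwitz}
Let $g\ge1$. Let $2\le e_i\le d$ be integers with
$\sum_{i=1}^k(e_i-1)=2d+2g-2$, and assume that $k\ge25g+3n$. Then every smooth
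$n$-pointed complex curve of genus $g$ is a cover of $\PP^1$ of degree $d$ and
pure-cycle type $(e_1,\dots,e_k)$, whose first $n$ ramification points are the
marked points. If all the $e_i$ are odd, every theta characteristic on the
curve is induced by such a cover.
\end{corollary}

In particular, for every $e\ge2$, every curve has a meromorphic function whose
ramification indices all equal $e$. For $g\ge1$ it suffices to take $k\ge25g$
even and $d=k(e-1)/2+1-g$.

\subsection{Spherical metrics}
If $\rho$ takes values in the rotation group $\operatorname{PSU}(2)$, a
developing map pulls the round metric back to a conformal metric of curvature
$1$ on $C$. This metric has a cone angle of $m+1$ full turns at a point of
order $m$.

For every $g\ge1$ there are non-trivial such $\rho$ with either value of
$\sw(\rho)$. For the value $0$, take a non-trivial cyclic image. For the value
$1$, send the generators of one handle to half-turns about two perpendicular
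axes, and send the other generators to the identity. So Theorem~\ref{main}
gives:

\begin{corollary}
Let $e_1,\dots,e_k\ge2$ be integers, with $k\ge25g$. Every compact Riemann
surface of genus $g\ge1$ carries a conformal metric of curvature $1$ with
exactly $k$ cone points, whose angles are $e_1,\dots,e_k$ full turns.
\end{corollary}

\subsection{The number of branch points}
Covers of $\PP^1$ of a given degree with at most $k\ge3$ branch values depend
on at most $k-3$ parameters, up to isomorphism. So for $g\ge2$ the conclusion
of Corollary~\ref{hurwitz} forces $k\ge3g+n$. A bound linear in $g$ and $n$ is
therefore needed in Theorem~\ref{main}. We do not expect the constant $25$ to
be optimal.

\begin{thebibliography}{99}

\bibitem{AP} M. Artebani and G. P. Pirola, \emph{Algebraic functions with even
monodromy}, Proc. Amer. Math. Soc. \textbf{133} (2005), 331--341.

\bibitem{Atiyah} M. F. Atiyah, \emph{Riemann surfaces and spin structures},
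Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 47--62.

\bibitem{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{Branched
projective structures with Fuchsian holonomy}, Geom. Topol. \textbf{18} (2014),
379--446.

\bibitem{EH1} D. Eisenbud and J. Harris, \emph{Divisors on general curves and
cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{EH2} D. Eisenbud and J. Harris, \emph{Limit linear series: basic
theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{FR} S. Francaviglia and L. Ruffoni, \emph{Local deformations of
branched projective structures: Schiffer variations and the Teichm\"uller map},
Geom. Dedicata \textbf{214} (2021).

\bibitem{FKK} M. Fried, E. Klassen and Y. Kopeliovich, \emph{Realizing
alternating groups as monodromy groups of genus one covers}, Proc. Amer. Math.
Soc. \textbf{129} (2001), 111--119.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition,
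Springer, 1998.

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups
of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. (2)
\textbf{151} (2000), 625--704.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{Hubbard} J. H. Hubbard, \emph{Teichm\"uller theory and applications to
geometry, topology, and dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the
moduli spaces of Abelian differentials with prescribed singularities}, Invent.
Math. \textbf{153} (2003), 631--678.

\bibitem{LeFils} T. Le Fils, \emph{Holonomy of complex projective structures on
surfaces with prescribed branch data}, J. Topol. \textbf{16} (2023).

\bibitem{MV} K. Magaard and H. V\"olklein, \emph{The monodromy group of a
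function on a general curve}, Israel J. Math. \textbf{141} (2004), 355--368.

\bibitem{Nag} S. Nag, \emph{The complex analytic theory of Teichm\"uller
spaces}, Wiley, 1988.

\bibitem{Schroeer} S. Schr\"oer, \emph{Curves with only triple ramification},
Ann. Inst. Fourier (Grenoble) \textbf{53} (2003), 2225--2241.

\bibitem{Serre} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et
th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311}
(1990), 547--552.

\end{thebibliography}

\end{document}
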